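\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\title[Polynomial completion of symplectic jets]{Graded unipotent groups and polynomial completion of symplectic jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the grading of the symplectic jet group to find the least number of kicks needed to complete every symplectic $k$-jet in $2n$ variables. This number is asymptotic to $n!\,k^n/(2n)!$, which is half of the bound conjectured by Dragt and Abell. In the plane we determine, for all $k\ge 9$, the exact least degree of an area-preserving polynomial automorphism with a given general $k$-jet.
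\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study products of abelian subgroups in the group of symplectic $k$-jets. The unipotent radical of this group is positively graded, so a product covers it as soon as it covers a neighbourhood of the identity. Together with a degeneration which moves unused parameters from low degrees to high degrees, this gives factorisations of symplectic jets of asymptotically optimal length.

Let $\KK$ be $\RR$ or $\CC$, and give $\KK^{2n}$ the symplectic form $\sum dq_i\wedge dp_i$. A \emph{symplectic $k$-jet} is the Taylor polynomial of order $k$ of a symplectic map germ $(\KK^{2n},0)\to(\KK^{2n},0)$. This polynomial is usually not symplectic. A \emph{completion} of the jet is a symplectic polynomial automorphism with the same $k$-jet. The simplest nonlinear symplectic automorphisms are the \emph{kicks}, also called jolts. They are the conjugates, by linear symplectic maps, of
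\[(q,p)\mapsto (q,\,p-\nabla f(q)),\]
where $f$ is a polynomial without terms of degree less than $3$. The completion problem asks how few kicks, and how small a degree, suffice to complete a given jet. It comes from accelerator physics, where the return map of a storage ring is known only as a jet and has to be iterated many times; see \cite{AD} for a survey.

Factorisation into kicks goes back to Irwin \cite{Irwin}, and was developed by Rangarajan \cite{Ran} and by Dragt and Abell \cite{DA}. Completions always exist \cite{LPPW,KB}. This is the symplectic analogue of Anick's theorem \cite{Anick}, and a parametric version is proved in \cite{AHKS}. The quantitative approach of \cite{DA,LPPW} works one degree at a time. It requires the Hamiltonians of the kicks to span all forms of the top degree $k+1$. Dragt and Abell conjectured that this can be achieved with
\begin{equation}\label{DA}
M_n(k)=\left\lceil \binom{k+2n}{2n-1}\Big/\binom{k+n}{n-1}\right\rceil
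=2\,\frac{n!}{(2n)!}\,k^n+O(k^{n-1})
\end{equation}
kicks, which gives completions of degree at most $k^{M_n(k)}$. In the plane this is elementary, and gives $k+2$ kicks and degree $k^{k+2}$. L{\o}w, Pereira, Peters and Wold \cite{LPPW} proved the conjecture in the physically relevant cases in dimension six. In dimension four they showed that it holds except for $k=3$. For arbitrary $n$, the stationarity lemma of Blomenhofer and Casarotti \cite{BC}, recalled in \S\ref{sec:span}, gives $M_n(k)+O(k^{n-1})$ kicks.

In this paper we show that \emph{the true number of kicks is asymptotically half of \eqref{DA}, in every dimension and over both fields}. The bound \eqref{DA} counts parameters in the top degree only. In low degrees the same kicks have many more parameters than are needed, and Poisson brackets can carry almost all of this surplus to the degrees where parameters are missing. In the plane we can use every parameter, and we obtain a closed formula for the least degree of a completion of a general jet. It is roughly the square root of $k^{k+2}$.

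We do not address the linear spanning conjecture behind \eqref{DA}. Also, for $n\ge2$ our lower bound concerns the number of kicks. We make no claim there about the least degree of an arbitrary completion.

\section{The strategy and the results}\label{sec:strategy}

Fix $n\ge 1$, let $k\ge2$ and put $d=k+1$. Implied constants depend only on $n$. Let $S_a$ be the space of homogeneous polynomials of degree $a$ in $(q,p)$, with the Poisson bracket
\[\{f,g\}=\sum_{i=1}^n\left(\frac{\partial f}{\partial q_i}\frac{\partial g}{\partial p_i}-\frac{\partial f}{\partial p_i}\frac{\partial g}{\partial q_i}\right),\qquad \{S_a,S_b\}\subset S_{a+b-2}.\]
A \emph{Lagrangian} is an $n$-dimensional subspace $L\subset S_1$ with $\{L,L\}=0$. We write
\[\sigma(a)=\dim S_a=\binom{a+2n-1}{2n-1},\qquad \alpha(a)=\dim \Sym^aL=\binom{a+n-1}{n-1}.\]
A \emph{kick along $L$} is the time-one map of a Hamiltonian $f\in\bigoplus_{a\ge3}\Sym^aL$. If $f\neq0$, it is a polynomial map of degree $\deg f-1$. Let $N_n(k)$ be the least $N$ such that every symplectic $k$-jet is the jet of a composition
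\begin{equation}\label{word}
A\circ\kappa_1\circ\dots\circ\kappa_N,
\end{equation}
with $A\in\Sp_{2n}(\KK)$ and kicks $\kappa_i$. Inserting linear symplectic maps between the kicks would not change this number, since they can be moved to the left.

A count of parameters gives $N_n(k)\ge \frac{n!}{(2n)!}k^n-O(k^{n-1})$. For $N$ of this size, $N\alpha(a)$ exceeds $\sigma(a)$ up to about $a=2^{-1/n}k$, and falls short beyond that degree. We reach the lower bound in four steps.

1) By the grading, it is enough to find one product of kicks which equals the identity, and at which the multiplication map is a submersion (\S\ref{sec:jets}). We use blocks of trivial kicks, and conjugate each block by one nontrivial kick.

2) Conjugation by a kick with Hamiltonian $h$ changes a tangent vector $f$ into $f+\{h,f\}+\cdots$. If $f$ is not needed in its own degree, then $\{h,f\}$ can be used in a higher degree. The Transfer Theorem of \S\ref{sec:transfer} shows that such moves can be made simultaneously if the corresponding intervals of degrees are nested.

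3) This leaves one spanning problem in each $S_m$. We solve it by taking general translates of a small explicit configuration, using the lemmas of \S\ref{sec:span}.

4) A greedy allocation (\S\ref{sec:allocation}) produces nested intervals, and wastes only a proportion $O(k^{-1/5})$ of the parameters.

\begin{maintheorem}
Let $\KK=\RR$ or $\CC$ and fix $n\ge1$. As $k\to\infty$,
\[N_n(k)=\frac{n!}{(2n)!}\,k^n+O(k^{n-1/5}).\]
The upper bound is attained with kicks of degree at most $k$, along a sequence of Lagrangians which does not depend on the jet.
\end{maintheorem}

In the plane, symplectic means area-preserving, and we have an exact result. We prove it in \S\ref{sec:plane}.

\begin{theorem}\label{thm:plane}
Let $k\ge9$. For all area-preserving $k$-jets of $\CC^2$ outside a proper algebraic subset, the least degree of a completion is
\[D(k)=\begin{cases}(k-3)\,k^{(k+3)/2}&\text{if $k$ is odd,}\\[2pt] \left(\tfrac k2-3\right)k^{(k+4)/2}&\text{if $k$ is even.}\end{cases}\]
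This degree is attained with $\lceil (k+5)/2\rceil$ kicks, and no completion of the form \eqref{word} has fewer kicks.
\end{theorem}

Real jets are Zariski dense among complex jets, so the two theorems give the following.

\begin{corollary}
The least degree in which every area-preserving $k$-jet of $\KK^2$ has a completion is $k^{k/2+O(k^{4/5})}$.
\end{corollary}

\noindent\textbf{Examples.} In dimensions four and six the number of kicks is asymptotic to $k^2/12$ and $k^3/120$, whereas \eqref{DA} gives $k^2/6$ and $k^3/60$. For general jets in the plane the comparison is as follows.
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{from \eqref{DA}}}&\multicolumn{2}{c}{\text{exact value}}\\
k&\text{kicks}&\text{degree}&\text{kicks}&\text{degree}\\ \hline
9&11&9^{11}&7&6\cdot 9^6\\
10&12&10^{12}&8&2\cdot10^7\\
11&13&11^{13}&8&8\cdot 11^7
\end{array}
\]

\section{The group of symplectic jets}\label{sec:jets}

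\subsection{The unipotent radical}
The symplectic $k$-jets form a group $\Sp_{2n}(\KK)\ltimes U$ under composition, where $U$ consists of the jets tangent to the identity. The factor $A$ in \eqref{word} is the linear part of the jet, so we only have to factorise elements of $U$. The group $U$ is unipotent, with Lie algebra
\[\lieu=S_3\oplus\dots\oplus S_d,\]
where terms of degree greater than $d$ are discarded in brackets (see \cite{DF}). The exponential $e^f$ is the $k$-jet of the time-one map of $\dot q=\partial f/\partial p$, $\dot p=-\partial f/\partial q$. For $h\in\lieu$ we have
\begin{equation}\label{Ad}
\Ad(e^h)f=f+\{h,f\}+\tfrac12\{h,\{h,f\}\}+\cdots .
\end{equation}
This holds for $f\in\lieu$, and also for $f\in S_2$, the Lie algebra of $\Sp_{2n}$. We identify all tangent spaces of $U$ with $\lieu$ by right translation.

The jets of kicks along $L$ form the subgroup with the abelian Lie algebra
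\[\liea(L)=\Sym^3L\oplus\dots\oplus\Sym^dL.\]

\begin{lemma}\label{lem:lower}
We have
\[N_n(k)\ \ge\ \frac{\binom{d+2n}{2n}-\binom{2n+2}{2}}{\binom{d+n}{n}-n-1}=\frac{n!}{(2n)!}\,k^n+O(k^{n-1}).\]
If $N$ is smaller than this quotient, the products of $N$ kicks lie in a proper algebraic subset of $U$.
\end{lemma}

\begin{proof}
The numerator is $\dim U$. The Lagrangians form a variety of dimension $n(n+1)/2$, and $\dim\liea(L)=\binom{d+n}{n}-\binom{n+2}{2}$. The sum of these two numbers is the denominator, which therefore bounds the dimension of the set of jets of kicks.
\end{proof}

\subsection{The grading}
For Lagrangians $L_1,\dots,L_N$ consider the multiplication map
\[\Phi:\liea(L_1)\times\dots\times\liea(L_N)\to U,\qquad \Phi(f_1,\dots,f_N)=e^{f_1}\cdots e^{f_N}.\]
The image of its differential at $(f_1,\dots,f_N)$ is
\begin{equation}\label{diff}
\sum_{i=1}^N\Ad(e^{f_1}\cdots e^{f_{i-1}})\,\liea(L_i).
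\end{equation}
The following use of dilations is familiar in control theory; compare \cite{Sus}.

\begin{lemma}\label{lem:open}
If $\Phi$ is a submersion at some point of $\Phi^{-1}(1)$, then $\Phi$ is surjective.
\end{lemma}

\begin{proof}
For $t\in\KK^*$, multiplication by $t^{a-2}$ on $S_a$ is an automorphism of $\lieu$ which preserves every $\liea(L)$. The corresponding automorphism $\delta_t$ of $U$ therefore preserves the image of $\Phi$. This image contains a Euclidean neighbourhood of $1$, by the implicit function theorem. For any $u\in U$ we have $\delta_t(u)\to1$ as $t\to0$. Hence $\delta_t(u)$ lies in the image for some $t\neq 0$, and so does $u$.
\end{proof}

The approach behind \eqref{DA} amounts to using this lemma at the point $(0,\dots,0)$. We will use a different point of $\Phi^{-1}(1)$.

\section{General translates and independent powers}\label{sec:span}

\subsection{The stationarity lemma}
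The next lemma is a form of the result of Blomenhofer and Casarotti \cite{BC}, which extends arguments of {\AA}dlandsvik \cite{Adl} and Nenashev \cite{Nen}. We include the proof.

\begin{lemma}\label{lem:stat}
Let $V$ be an irreducible representation of a connected complex algebraic group $G$, and let $E\subset V$ be a subspace of dimension $e\ge1$. If $Q\ge e+(\dim V)/e$, then $g_1E+\dots+g_QE=V$ for general $(g_1,\dots,g_Q)\in G^Q$.
\end{lemma}

\begin{proof}
Put $V_i=g_1E+\dots+g_iE$, and let $x_i$ be the generic value of $\dim V_{i+1}-\dim V_i$. Then $x_0=e$, and $x_i=e-\dim(V_i\cap gE)$ for general $g$. So the sequence $x_i$ is non-increasing.

Suppose that $x_i=x_{i+1}<e$. For general $(g_1,\dots,g_{i+1},g)$, the nonzero space $C=V_{i+1}\cap gE$ equals $V_i\cap gE$. As a rational map to a Grassmannian, $C$ is therefore independent of $g_{i+1}$. By symmetry it is independent of every $g_j$. It is equivariant, so $C=gC_0$ for a fixed nonzero subspace $C_0$. A general $V_i$ then contains $gC_0$ for general $g$, and hence for all $g$. Irreducibility gives $V_i=V$, so $x_i=0$.

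Thus each of the values $1,\dots,e-1$ occurs at most once among the $x_i$. The value $e$ occurs at most $(\dim V)/e$ times. It follows that $x_Q=0$. Then $V_Q$ contains a general translate of $E$, hence all translates, and so $V_Q=V$.
\end{proof}

\subsection{Independent powers}

\begin{lemma}\label{lem:wr}
Let $W\subset\KK[y]$ be a subspace of dimension $w$. For all but finitely many $c\in\KK$, no nonzero element of $W$ is divisible by $(y+c)^w$.
\end{lemma}

\begin{proof}
If such an element exists, then the Wronskian of a basis of $W$ vanishes at $-c$. In characteristic zero this Wronskian is a nonzero polynomial.
\end{proof}

For $c\in\KK$ let $L(c)$ be the Lagrangian spanned by $p_1+cq_1,\dots,p_n+cq_n$. Since
\[\{q_1^{s+2},F(p+cq)\}=(s+2)\,q_1^{s+1}\,(\partial_1F)(p+cq),\]
we have
\begin{equation}\label{bracket}
\{q_1^{s+2},\Sym^aL(c)\}=q_1^{s+1}\Sym^{a-1}L(c)\subset S_{a+s}.
\end{equation}

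\begin{lemma}\label{lem:indep}
Let $\calt$ be a set of pairs of integers $(i,e)$ with $1\le i\le R$ and $|\calt|\le e\le m$. For general $(c_1,\dots,c_R)\in\KK^R$, the sum of the subspaces
\[q_1^{m-e}\Sym^eL(c_i)\subset S_m,\qquad (i,e)\in\calt,\]
is direct.
\end{lemma}

\begin{proof}
The condition is Zariski open, so one example suffices. Substitute $q=z$ and $p=yz$, with $z\in\KK^n$ and $y\in\KK$. For $F$ homogeneous of degree $e$, the form $q_1^{m-e}F(p+c_iq)$ becomes $(y+c_i)^e\,z_1^{m-e}F(z)$. It is therefore enough to make the polynomials $(y+c_i)^e$, for $(i,e)\in\calt$, linearly independent.

Choose the $c_i$ successively. The polynomials with first index less than $i$ span a space $W$ of dimension at most $|\calt|$. Those with first index $i$ are independent, and are divisible by $(y+c_i)^{|\calt|}$. By Lemma \ref{lem:wr}, their span meets $W$ trivially for all but finitely many $c_i$.
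\end{proof}

\section{Nested intervals and the Transfer Theorem}\label{sec:transfer}

Let $W_1,\dots,W_J$ be graded subspaces of $\lieu$, write $W_j^a=W_j\cap S_a$, and let $\lambda_1,\dots,\lambda_J\in S_1$. An \emph{allocation} is an integer-valued function $\tau$, defined on some of the pairs $(j,a)$ with $1\le j\le J$ and $3\le a\le d$, such that $a\le\tau(j,a)\le d$. It records the degree in which $W_j^a$ is to be used. We call $\tau$ \emph{nested} if the intervals $[a,\tau(j,a)]$ of positive length are totally ordered by inclusion.

\begin{theorem}[\textbf{The Transfer Theorem}]\label{thm:transfer}
Let $\tau$ be a nested allocation, and suppose that for $3\le m\le d$
\begin{equation}\label{spanning}
S_m=\sum_{j:\ \tau(j,m)=m}W_j^m\ +\sum_{\substack{(j,a):\ a<m\\ \tau(j,a)=m}}\{\lambda_j^{m-a+2},W_j^a\}.
\end{equation}
Then there are $h_j\in\langle\lambda_j^3,\dots,\lambda_j^d\rangle$ such that
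\[\sum_{j=1}^J\Ad(e^{h_j})W_j=\lieu.\]
\end{theorem}

\begin{proof}
Let $[a_1,m_1]\subsetneq\dots\subsetneq[a_T,m_T]$ be the intervals of positive length which occur. Put $s_i=m_i-a_i$ and $B_i=\{j:\tau(j,a_i)=m_i\}$. For variables $t_1,\dots,t_T$ and $0\le i\le T$, set
\[h_j^{(i)}=\sum_{i'\le i,\ j\in B_{i'}}t_{i'}\,\lambda_j^{s_{i'}+2}.\]

By \eqref{spanning} we can choose a homogeneous basis of $\lieu$ in which each vector $\hat w$ comes from a specified pair $(j,w)$, in one of two ways:
\begin{itemize}
\item \emph{level $0$:} $w\in W_j^m$ with $\tau(j,m)=m$, and $\hat w=w$;
\item \emph{level $i\ge1$:} $w\in W_j^{a_i}$ with $j\in B_i$, and $\hat w=\{\lambda_j^{s_i+2},w\}\in S_{m_i}$.
\end{itemize}
Define a square matrix $\calm_i$ in this basis as follows. Its column indexed by $\hat w$ is $\Ad(e^{h_j^{(i)}})w$ if the level of $\hat w$ is at most $i$, and is $\hat w$ otherwise. Thus $\calm_0$ is the identity. We show by induction that $\det\calm_i$ is a nonzero polynomial in $t_1,\dots,t_i$. The theorem then follows by taking $h_j=h_j^{(T)}$ at a point of $\KK^T$ where $\det\calm_T\ne0$.

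Fix $i\ge1$. Split the basis into three parts, according to whether $\deg\hat w$ lies below, in, or above $[a_i,m_i]$. A vector of level $1,\dots,i$ lies in the middle part and has $\deg w\ge a_i$, because the intervals are nested. So in both $\calm_i$ and $\calm_{i-1}$, a column in the middle part has no terms of degree below $a_i$. A column in one of the outer parts has level $0$ or level greater than $i$, so it equals $\hat w$ plus terms of higher degree. Hence both matrices are block triangular, with unipotent outer diagonal blocks. Their determinants are those of their middle diagonal blocks $\calm_i'$ and $\calm_{i-1}'$.

In the expansion \eqref{Ad} of $\Ad(e^{h_j^{(i)}})w$, the variable $t_i$ occurs only if $j\in B_i$. In that case the term $t_i\{\lambda_j^{s_i+2},w\}$ raises the degree by $s_i$, and every other term containing $t_i$ raises it by more. Therefore $t_i$ appears in $\calm_i'$ only in the columns with $\deg w=a_i$ and $j\in B_i$. Since $\tau$ is a function, these are exactly the columns of level $i$. Each of them equals $t_i\hat w$ plus terms free of $t_i$. The remaining columns of $\calm_i'$ agree with those of $\calm_{i-1}'$. So if there are $z$ columns of level $i$, the coefficient of $t_i^z$ in $\det\calm_i'$ is $\det\calm_{i-1}'$, which is nonzero.
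\end{proof}

\section{The plane: the least degree of a completion}\label{sec:plane}

In this section we prove Theorem \ref{thm:plane}. Here the kicks carry out the transfer themselves, so no conjugating kicks are needed. Let $n=1$, $\KK=\CC$ and $k\ge9$. We have
\[\dim U=\frac{(k-1)(k+6)}2=(r-1)k+v,\]
where
\[
\begin{array}{lllll}
k\text{ odd:}& r=(k+5)/2\ge7,& v=k-3,& d=2r-4,\\[2pt]
k\text{ even:}& r=(k+6)/2\ge8,& v=k/2-3=r-6,& d=2r-5.
\end{array}
\]
In both cases $2\le v<k$ and $D(k)=vk^{r-1}$. By Lemma \ref{lem:lower}, a general jet needs at least $r$ kicks.

\subsection{The lower bound}
By Jung's theorem \cite{Jung}, a polynomial automorphism $F$ of $\CC^2$ is a composition of affine and triangular automorphisms. If this word is reduced, then $\deg F$ is the product of the degrees of the factors \cite[Theorem 2.1]{FM}. Suppose that $F$ fixes $0$ and is tangent to the identity. After inserting translations we may assume that each factor fixes $0$. Each triangular factor is then a linear map composed with a kick. In the plane, the conjugate of a kick by any invertible linear map is a kick. Moving the linear factors to the left, we write $F$ as a product of kicks of degrees $d_i\ge2$, with $\prod d_i=\deg F$.

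The $k$-jet of a kick of degree $d_i$ depends on $x_i=\min(d_i,k)$ parameters: one direction and $x_i-1$ coefficients. Only finitely many sequences $(d_i)$ have product less than $D(k)$. So the lower bound in Theorem \ref{thm:plane} follows from the next lemma.

\begin{lemma}
If integers $2\le x_i\le k$ satisfy $\sum x_i\ge (r-1)k+v$, then $\prod x_i\ge vk^{r-1}$.
\end{lemma}

\begin{proof}
Among such sequences with the least product, take a shortest one. It contains no two entries $3\le x\le y<k$, since they could be replaced by $x-1,y+1$. It contains no two entries $2,y$ with $y\le k-2$, since they could be replaced by the single entry $y+2$. Hence there is at most one entry less than $k$, or these entries are exactly $2$ and $k-1$. In the first case the claim is clear. In the second case at least $r-1$ entries equal $k$, because $v\ge2$. The product is then at least $2(k-1)k^{r-1}$.
\end{proof}

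\subsection{Degenerating the tangent space}
Put $d_l=k$ for $1\le l\le r$, with one exception: $d_{r-1}=v$ if $k$ is odd, and $d_r=v$ if $k$ is even. Fix pairwise non-proportional linear forms $\ell_1,\dots,\ell_r$, and consider the map
\[\Psi:(A_l,f_l)_{l=1}^r\ \longmapsto\ (A_1e^{f_1}A_1^{-1})\cdots(A_re^{f_r}A_r^{-1})\in U,\]
where $A_l\in\SL_2(\CC)$ and $f_l\in\langle\ell_l^3,\dots,\ell_l^{d_l+1}\rangle$. Every jet in its image has a completion by $r$ kicks, of degree at most $\prod d_l=D(k)$. It remains to show that $\Psi$ is a submersion at some point, and hence dominant.

For $1\le l<r$ put $c_l=\max(1,\min(l-2,d_{l+1}))$. Thus $c_l=\max(1,l-2)$, except that $c_{r-1}=r-6$ when $k$ is even. Define
\[b_l=d-l\quad(l\le3),\qquad b_l=d-c_l\quad(4\le l<r),\qquad b_r=d_r,\]
with one exception: if $k$ is even, put $b_{r-4}=r-2$. Then $2\le b_l\le d_l$ for all $l$. For odd $k$ and $l=r-1$ this reads $r-1\le 2r-8$, which holds because $r\ge7$.

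We take the point
\[A_l=1,\qquad f_l=\eps_l\,\ell_l^{b_l+1},\qquad\text{where }\ \eps_l=\eps^{2r-l}\ (l<r),\quad \eps_r=\eps^{2r},\]
and $\eps\neq0$ is small. Put $g_l=e^{f_1}\cdots e^{f_{l-1}}$. Let $\mu_l=\ell_{l+1}$ for $l<r$. Let $\mu_r=\ell_{r-1}$ if $k$ is even, and let $\mu_r$ be any form not proportional to $\ell_r$ if $k$ is odd.

Varying $f_l$ gives the tangent vectors
\[X_{l,a}=\Ad(g_l)\,\ell_l^a,\qquad 3\le a\le d_l+1.\]
Varying $A_l$ in the direction $\mu_l^2\in S_2$ gives $\Ad(g_l)(\mu_l^2-\Ad(e^{f_l})\mu_l^2)$. By \eqref{Ad}, this is a nonzero multiple of
\[Y_l=\Ad(g_l)\big(\ell_l^{b_l}\mu_l+\theta_l\,\eps_l\,\ell_l^{2b_l}\big),\]
where $\theta_l$ does not depend on $\eps$. As $\eps\to0$ we have $X_{l,a}\to\ell_l^a$ and $Y_l\to\ell_l^{b_l}\mu_l$.

If $l\ge a+2$, the limit $\ell_l^a$ is redundant. Indeed $\ell_1^a,\dots,\ell_{a+1}^a$ is a basis of $S_a$, so $\ell_l^a=\sum_{i\le a+1}\gamma_i\ell_i^a$ for some constants $\gamma_i$. The vectors $X_{i,a}$ with $i\le a+1$ are all defined, since $i<r$ and $a\le r-2\le d_i+1$. The difference
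\[X_{l,a}-\sum_{i\le a+1}\gamma_iX_{i,a}\]
is a polynomial in $\eps_1,\dots,\eps_{l-1}$ without constant term. The coefficient of the monomial $\eps_{l-1}$ is $\{\ell_{l-1}^{b_{l-1}+1},\ell_l^a\}$, and all other monomials are $o(\eps_{l-1})$. After division by $\eps_{l-1}$, the difference tends to a nonzero multiple of $\ell_{l-1}^{b_{l-1}}\ell_l^{a-1}$.

If $k$ is even we treat $Y_r$ in the same way. Its limit $\ell_r^{r-6}\ell_{r-1}$ is a combination of $\ell_1^{r-5},\dots,\ell_{r-4}^{r-5}$. Subtract the same combination of the $X_{i,r-5}$ and divide by $\eps_{r-1}$. Since $\eps_r=o(\eps_{r-1})$, the result tends to $\{\ell_{r-1}^{b_{r-1}+1},\ell_r^{r-6}\ell_{r-1}\}$.

Altogether, the following forms are limits of vectors in the image of the differential of $\Psi$:
\begin{enumerate}
\item[(A)] $\ell_l^a$, for $3\le a\le d_l+1$ and $l\le a+1$;
\item[(B)] $\ell_l^{b_l}\ell_{l+1}^{c}$, for $l<r$ and $1\le c\le c_l$;
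\item[(C)] one form of degree $d$, namely $\ell_r^{k}\mu_r$ if $k$ is odd, and $\ell_{r-1}^{r+2}\ell_r^{r-7}$ if $k$ is even.
\end{enumerate}
In (B), the form with $c=1$ comes from $Y_l$, and the others come from $X_{l+1,c+1}$. The next lemma shows that $\Psi$ is a submersion at our point for small $\eps\ne0$, which completes the proof of Theorem \ref{thm:plane}.

\begin{lemma}
For a suitable choice of $\ell_1,\dots,\ell_r$, the forms {\rm(A)}, {\rm(B)} and {\rm(C)} are a basis of $\lieu$.
\end{lemma}

\begin{proof}
We first check that there are $m+1$ forms in each degree $m$. By a \emph{row of length $c$} we mean one form in each of the degrees $d-c+1,\dots,d$.

Let $k$ be odd. The form (C) and the forms (B) with $l\ge4$ give one row of each length $1,\dots,r-3$. They contribute $\max(0,m-r+1)$ forms in degree $m$. The forms (A) contribute $\min(m+1,r)$, except that $\ell_{r-1}^m$ is missing for $m=d-2,d-1,d$. The forms (B) with $l=3,2,1$ have exactly these three degrees.

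Let $k$ be even. The form (C) and the forms (B) with $l\ge4$ and $l\ne r-4$ give one row of each length $1,\dots,r-4$. Here the row of length $r-6$ comes from $l=r-1$. The forms (B) with $l=r-4$ have degrees $r-1,\dots,d-3$. Together with those for $l=3,2,1$ they give a row of length $r-3$. So (B) and (C) contribute $\max(0,m-r+2)$ forms in degree $m$, and (A) contributes $\min(m+1,r-1)$. In both cases the total is $m+1$.

Now put the forms (A) and (B) with index $l$ into the $l$th \emph{group}. Put (C) into group $r$ if $k$ is odd, and into group $r-1$ if $k$ is even. The forms in group $l$ are distinct monomials in $\ell_l$ and $\mu_l$, so they are independent. We choose $\ell_r$ (and $\mu_r$, if $k$ is odd) first, and then $\ell_{r-1},\dots,\ell_1$. The groups with index greater than $l$ do not involve $\ell_l$.

Fix a degree $m$, and let $w$ be the number of forms of degree $m$ in the groups with index greater than $l$. By Lemma \ref{lem:wr}, applied to binary forms, it is enough to show that each form of degree $m$ in group $l$ is divisible by $\ell_l^w$. For then independence is preserved for all but finitely many directions $\ell_l$.

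For $\ell_l^m$ this holds because the count above gives $w\le m$. For (C) we have $w=0$, since group $r$ is empty when $k$ is even. For a form (B) we need $w\le b_l$, and there are three cases.
\begin{itemize}
\item If $l\le3$, then $b_l=m-1$. The group also contains $\ell_l^m$, so $w\le m-1$.
\item If $k$ is even and $l=r-4$, then $m<d$. Only the groups $r-3,r-2,r-1$ contribute to $w$, with at most two forms each. So $w\le6\le b_l$.
\item Otherwise $w\le2(r-l)\le 2r-3-l\le d-c_l=b_l$.\qedhere
\end{itemize}
\end{proof}

\section{The allocation process}\label{sec:allocation}

We return to arbitrary $n$ and $\KK$, and assume that $d$ is large in terms of $n$. Put
\[\nu=\frac{n!}{(2n)!}\,d^n,\qquad P=\lceil d^{1/5}\rceil,\qquad a_0=\lceil dP^{-1/n}\rceil,\qquad Q_0=\Big(1+\frac4P\Big)\frac{\nu}{P^2}.\]
We will construct a configuration of $P$ blocks, each containing $P$ Lagrangians, and then take slightly more than $Q_0$ general translates of it. The number of blocks of the configuration needed in degree $m$ is measured by
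\[\rho(m)=\frac{\sigma(m)}{Q_0P\,\alpha(m)}=\frac{2P^2}{P+4}\cdot\frac{(m+n)\cdots(m+2n-1)}{d^n}.\]
This function is increasing, and for large $d$ we have $\rho(a_0)\le3\le P$ and $\rho(d)\le3P$. Let $m_0$ be the largest $m\le d$ with $\rho(m)\le P$. Then $m_0\ge a_0$.

\subsection{The algorithm}
An \emph{item} is a pair $(j,a)$ with $1\le j\le P$ and $a_0\le a\le d$. If $\tau(j,a)=m$, we say that the item is sent to $m$. Its \emph{size} is $\alpha(a)$ if it is sent to $a$, and $\alpha(a-1)$ otherwise. The \emph{load} $\omega(m)$ is the total size of the items sent to $m$. We define $\tau$ as follows.

\begin{enumerate}
\item Send each item $(j,a)$ with $j\le\lceil\rho(a)\rceil$ to $a$. Call the other items \emph{spare}. They all have $a\le m_0$.
\item List the spare items in order of non-increasing $a$.
\item For $m=m_0+1,\dots,d$ in turn, take items from the front of the list and send them to $m$, until $\omega(m)\ge\rho(m)\alpha(m)$.
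\end{enumerate}
In step (3) the source degrees never increase and the target degrees never decrease. So $\tau$ is nested.

\begin{lemma}\label{lem:alloc}
For large $d$ the list does not run out, and for $a_0\le m\le d$
\begin{equation}\label{load}
\rho(m)\alpha(m)\le\omega(m)\le(\rho(m)+1)\alpha(m)\le4P\alpha(d).
\end{equation}
\end{lemma}

\begin{proof}
For $m\le m_0$ the load is $\lceil\rho(m)\rceil\alpha(m)$. For $m>m_0$ it is $P\alpha(m)$ after step (1), and each further item adds at most $\alpha(m)$. This gives \eqref{load} if the list does not run out. It also shows that step (3) consumes a total size of at most
\[\sum_{m=m_0+1}^d(\rho(m)+1-P)\,\alpha(m).\]
The differences $\alpha(a)-\alpha(a-1)$ are nonnegative, and their sum is at most $\alpha(d)$. So the spare items have total size
\[\sum_{a=a_0}^{m_0}(P-\lceil\rho(a)\rceil)\,\alpha(a-1)\ \ge\ \sum_{a=a_0}^{m_0}(P-1-\rho(a))\,\alpha(a)-P\alpha(d).\]
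It is therefore enough to prove
\begin{equation}\label{budget}
(P-1)\sum_{a=a_0}^d\alpha(a)-\sum_{a=a_0}^d\rho(a)\alpha(a)\ \ge\ P\alpha(d).
\end{equation}
For large $d$ we have
\[\sum_{a=a_0}^d\alpha(a)=\binom{d+n}{n}-\binom{a_0-1+n}{n}\ge\Big(1-\frac2P\Big)\frac{d^n}{n!},\]
so the first term of \eqref{budget} is at least $(P-3)d^n/n!$. The second sum is at most
\[\frac1{Q_0P}\binom{d+2n}{2n}=\frac{P^2}{P+4}\big(1+O(1/d)\big)\frac{d^n}{n!}=\big(P-4+o(1)\big)\frac{d^n}{n!}.\]
Hence the left side of \eqref{budget} is at least $(1-o(1))d^n/n!$, while the right side is $O(d^{n-4/5})$.
\end{proof}

\subsection{Spanning in each degree}
Choose general numbers $c_{ji}\in\KK$ for $1\le j,i\le P$, and put
\[W_j=\sum_{i=1}^P\liea(L(c_{ji})),\qquad \lambda_j=q_1.\]
For $a_0\le m\le d$, let $E_m\subset S_m$ be the right side of \eqref{spanning} for these data. By \eqref{bracket}, it is a sum of spaces $q_1^{m-e}\Sym^eL(c_{ji})$. Each item $(j,a)$ sent to $m$ contributes $P$ of them, with $e=m$ if $a=m$, and $e=a-1$ if $a<m$. The resulting triples $(j,i,e)$ are distinct. By \eqref{load}, their number is at most
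\[P\cdot\frac{4P\alpha(d)}{\alpha(a_0-1)}=O(P^3)=O(d^{3/5}).\]
Every exponent satisfies $e\ge a_0-1\ge d/P-1$, which exceeds this number for large $d$. So the sum is direct by Lemma \ref{lem:indep}, and $\dim E_m=P\omega(m)$. Now \eqref{load} gives
\[\frac{\sigma(m)}{Q_0}\le\dim E_m\le4P^2\alpha(d).\]

Put $Q=\lceil Q_0\rceil+4P^2\alpha(d)$. The symmetric powers of the standard representation of $\Sp_{2n}(\CC)$ are irreducible, and $\Sp_{2n}(\RR)$ is Zariski dense in $\Sp_{2n}(\CC)$. By Lemma \ref{lem:stat} there are $g_1,\dots,g_Q\in\Sp_{2n}(\KK)$ such that
\begin{equation}\label{translates}
g_1E_m+\dots+g_QE_m=S_m\qquad\text{for all }a_0\le m\le d.
\end{equation}

For each of the $QP$ indices $\beta=(x,j)$, with $1\le x\le Q$ and $1\le j\le P$, define
\[L_{\beta i}=g_xL(c_{ji}),\qquad W_\beta=g_xW_j,\qquad \lambda_\beta=g_xq_1.\]
Put $\tau(\beta,a)=\tau(j,a)$ whenever the latter is defined, and put $\tau(\beta,a)=a$ for $3\le a<a_0$. This is a nested allocation. Since $\Sp_{2n}$ preserves the bracket, \eqref{translates} is condition \eqref{spanning} for $m\ge a_0$.

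Only items of degree $a_0$ are sent to $a_0$, so $S_{a_0}=\sum_{\beta,i}\Sym^{a_0}L_{\beta i}$. The operator $\partial/\partial q_1$ maps $S_a$ onto $S_{a-1}$, and maps $\Sym^aL$ into $\Sym^{a-1}L$. Hence \eqref{spanning} also holds for $3\le m<a_0$.

\subsection{Proof of the Main Theorem}
Let $\Lambda_\beta$ be a Lagrangian containing $\lambda_\beta$. The Transfer Theorem gives $h_\beta\in\liea(\Lambda_\beta)$ with
\[\sum_\beta\Ad(e^{h_\beta})W_\beta=\lieu.\]
Form a sequence of Lagrangians by concatenating, in any order, the $QP$ strings
\[\Lambda_\beta,\ L_{\beta1},\ \dots,\ L_{\beta P},\ \Lambda_\beta,\]
and let $\Phi$ be its multiplication map. Consider the point whose coordinates on the string $\beta$ are $(h_\beta,0,\dots,0,-h_\beta)$. The product over each string is $1$, so this point lies in $\Phi^{-1}(1)$. By \eqref{diff}, the image of the differential there contains every $\Ad(e^{h_\beta})W_\beta$, so it is all of $\lieu$. Lemma \ref{lem:open} shows that $\Phi$ is surjective.

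Thus every element of $U$ is the jet of a product of kicks of degree at most $k$ along this fixed sequence. The number of kicks is
\[QP(P+2)=\nu\big(1+O(1/P)\big)+O(P^4d^{n-1})=\nu+O(d^{n-1/5}).\]
Together with Lemma \ref{lem:lower}, this gives
\[N_n(k)=\frac{n!}{(2n)!}\,k^n+O(k^{n-1/5}),\]
and the Main Theorem is proved. \qed

\end{document}
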